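# Klein's classification of embeddings in the sphere, by handle exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short direct proof of Klein's existence and enumeration theorems for embeddings up to homotopy of a finite complex in a sphere. A single handle-exchange argument proves both. It uses neither the Connolly–Williams classification nor the classification of desuspensions of a spectrum.

## 1. Introduction

Fix integers $n\ge 6$, $r\ge 1$ and $k\le n-3$. Let $K$ be a based $r$-connected finite complex, of dimension at most $k$ up to homotopy. All submanifolds are PL and locally flat.

An *embedding* of $K$ is a compact codimension zero submanifold $M\subset S^n$ with a homotopy equivalence $h\colon K\to M$. Two embeddings are *concordant* if they are the ends of an $h$-cobordism in $S^n\times I$ in which $h_0$ and $h_1$ are homotopic. Let $E(K,S^n)$ be the set of concordance classes. (The last remark of §5 treats the variant in which $\partial M$ must be simply connected.)

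Let $\alpha$ be the sign representation of $\mathbb Z_2$, let $\mathbb Z_2$ permute the factors of $K\wedge K$, and write $F$ for the spectrum of stable maps. Put
$$G_i=\pi_0\big(F(K\wedge K,\,S^{(n-1)\alpha+i}\wedge K)_{h\mathbb Z_2}\big).$$
Consider the inequalities
$$r\ge\max\big(\tfrac12(2k-n),\ 3k-2n+2\big),\tag{1}$$
$$r\ge\max\big(\tfrac12(2k-n+1),\ 3k-2n+3\big).\tag{2}$$

**Theorem 1** (Klein [K1]).

**(A)** *There is a class $\theta_K\in G_1$, depending only on the homotopy type of $K$, which vanishes if $E(K,S^n)\neq\emptyset$. If (1) holds, the converse is true.*

**(B)** *A basepoint of $E(K,S^n)$ determines a function $\phi_K\colon E(K,S^n)\to G_0$. It is onto if (1) holds and bijective if (2) holds. In the latter case $E(K,S^n)$ is therefore an abelian group.*

### Previous work

Klein deduces Theorem 1 from two classification theorems.

- Connolly and Williams [CW] classify embeddings by the homotopy type $C$ of the complement, together with a duality map $S^n\to K*C$. Their proof uses surgery theory. (I follow the accounts of it in [K1] and [P].)
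- Klein [K2] classifies the spaces $C$ with a given suspension spectrum, in the metastable range.

Peter [P] gives a homotopy-theoretic treatment of the companion stabilization theorem of [CW], for Poincaré embeddings and in a smaller range. I know of no other proof of Theorem 1.

### What is new

Let $L=F(K,S^{n-1})$ and $Z=\Omega^\infty L$, and let $\varepsilon\colon\Sigma^\infty Z\to L$ be the counit. Define the set of *splittings*
$$\mathcal S=\{s\in[L,\Sigma^\infty Z]:\varepsilon s=1\}.$$
We prove the following statement directly. Theorem 1 is a translation of it.

**Theorem 2.** *There is a function $\sigma\colon E(K,S^n)\to\mathcal S$. It is onto if (1) holds and bijective if (2) holds.*

Here is the idea. A splitting gives a space $Y$ that stably approximates $L$, and a map $S^n\to K*Y$. The middle of the join cuts $S^n$ into two pieces $M\to K$ and $N\to Y$. We move handles to $N$ until its homology is correct in a range. By Alexander duality, the cells that $M$ still lacks then have dimensions small enough for us to move them in from $N$.

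The new ingredient is this exchange argument (§3). It simplifies the known proof in three ways.

1. It needs only an approximation to the complement. We never have to construct or classify desuspensions of $L$.
2. It uses no Poincaré spaces, normal maps or surgery obstructions. There is no separate middle-dimensional step and no distinction by parity.
3. Existence and uniqueness are the same argument, run in $S^n$ and in $S^n\times I$.

It also removes the extra condition on $k-r$ that [K1] imposes when $n\le7$.

The use of the join comes from [CW]. The invariants, and the idea of building a space from a splitting, come from [K2]. Exchanging handles across a hypersurface is a classical technique; see Levine [L] and Browder [B].

### Quoted results

We use textbook homotopy theory, basic PL topology [RS], and the following two results.

**Disc theorem** (Hudson [H, Theorem 8.2]). *Let $Q$ be a PL $w$-manifold, not necessarily compact. Suppose $j\le w-3$ and $(Q,\partial Q)$ is $(2j-w+1)$-connected. Then every map $(D^j,S^{j-1})\to(Q,\partial Q)$ is homotopic, as a map of pairs, to a proper PL embedding.*

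This is a classical application of engulfing. By Zeeman's unknotting theorem, a regular neighbourhood of the embedded disc is a $j$-handle.

**Quadratic approximation** (Goodwillie; see [AK, Corollary 1.3]). *Let $L$ be a $c$-connected spectrum, $c\ge0$, and let $T$ be the fibre of $\Sigma^\infty\Omega^\infty L\to L$. There is a natural $(3c+3)$-connected map $\kappa\colon T\to D_2L=(L\wedge L)_{h\mathbb Z_2}$.*

Indeed, $\Sigma^\infty\Omega^\infty L$ is the limit of a tower whose layers are the extended powers $D_jL$, and these are $(3c+2)$-connected for $j\ge3$. We use this only in §5, to pass from $\mathcal S$ to the groups $G_i$.

## 2. Cuts and the invariant $\sigma$

Put
$$c=n-k-2\ge1,\qquad m=r+c+2.$$
The spectrum $L$ is $c$-connected and has dimension at most $n-r-2$. Inequalities (1) and (2) are the cases $w=n$ and $w=n+1$ of
$$w\le 2m\quad\text{and}\quad w-r-2\le 3c+2.\tag{$*_w$}$$

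We may assume $m\le n-2$. Otherwise lower $r$ and $c$, keeping both positive, until $m=n-2$; lowering $c$ just means raising $k$. This is possible because $n\ge6$, and afterwards $(*_{n+1})$ holds.

We omit $\Sigma^\infty$ from the names of maps, and treat maps as inclusions when writing relative groups.

### Cuts

Let $X$ be $S^n$ or $S^n\times I$, and let $w=\dim X$. A *cut* is a decomposition $X=M\cup N$ into compact codimension zero submanifolds meeting along a proper bicollared hypersurface $A$. For a cut of $S^n\times I$, subscripts $0,1$ denote the two ends.

Let $Y$ be a simply connected space. A *$Y$-labelled cut* is a cut with maps $f\colon M\to K$ and $g\colon N\to Y$. Since the targets are simply connected, basepoints will not matter.

A map from $X$ to the Milnor join $K*Y$ is the same as a function $t\colon X\to[0,1]$ together with maps $\{t<1\}\to K$ and $\{t>0\}\to Y$. So a labelled cut gives a map $X\to K*Y$: extend $f$ and $g$ over a bicollar of $A$, and let $t$ run from $0$ to $1$ across it.

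Conversely, given a map, perturb $t$ to be PL and transverse at the level $\frac12$, and take $M=\{t\le\frac12\}$ and $N=\{t\ge\frac12\}$. This can be done relative to the ends. Hence:

> **(J)** Every class in $\pi_n(K*Y)$ comes from a labelled cut of $S^n$. Two labelled cuts give the same class if and only if they are the ends of a labelled cut of $S^n\times I$.

Suppose $D^j\times D^{w-j}\subset N\setminus\partial X$ meets $A$ exactly in $S^{j-1}\times D^{w-j}$. Transferring it from $N$ to $M$ gives a new cut $(M',N')$. We call this *moving a $j$-handle to $M$*. Up to homotopy, $M'$ is $M$ with a $j$-cell attached, and $N$ is $N'$ with a $(w-j)$-cell attached.

If $f$ extends to $f'\colon M'\to K$, we label the new cut by $f'$ and $g|N'$. This does not change the homotopy class of $X\to K*Y$. Indeed, both maps are given by the pair $(f',g)$, with two functions $t$ between which we can interpolate linearly. The same applies to moving handles to $N$.

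### Duality

Spanier–Whitehead duality identifies $\pi_n^{\rm st}(K*Y)=\pi_n^{\rm st}(\Sigma K\wedge Y)$ with $[L,\Sigma^\infty Y]$. So a labelled cut of $S^n$ has a stable class
$$\langle f,g\rangle\in[L,\Sigma^\infty Y].$$
When $M$ and $N$ are connected, the map $S^n\to M*N$ is the usual duality between complementary subsets of a sphere. Thus $f$ has a dual $f^\vee\colon L\to\Sigma^\infty N$, and
$$\langle f,g\rangle=g f^\vee .$$
On $H_i$, the map $f^\vee$ is identified with $f^*\colon\tilde H^{n-1-i}(K)\to\tilde H^{n-1-i}(M)$.

For a cut of $S^n\times I$, Lefschetz duality and excision give
$$H_i(N,N_0)\cong H^{n+1-i}\big(X,\,M\cup(S^n\times1)\big)\cong H^{n-i}(M,M_1).\tag{3}$$

### The invariant

Let $(M,h)$ be an embedding, with closed complement $N$, and let $f$ be a homotopy inverse of $h$. Then $N$ is connected and $f^\vee$ is an equivalence. Since $[N,Z]=[\Sigma^\infty N,L]$, there is a unique class $u\colon N\to Z$ with $\varepsilon uf^\vee=1$. Define
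$$\sigma(M,h)=\langle f,u\rangle=uf^\vee\in\mathcal S.$$

This is a concordance invariant. A concordance is a cut $(M,N)$ of $S^n\times I$, and $f_0,f_1$ extend to a map $M\to K$. By (3), $H_*(N,N_0)=0$, so $u_0$ extends to $u\colon N\to Z$. By (J), $\langle f_1,u|N_1\rangle=\langle f_0,u_0\rangle$. This class is a splitting, so $u|N_1=u_1$ by uniqueness, and the two values of $\sigma$ agree.

## 3. Handle exchange

Call a cut *good* if $M$ is $r$-connected, $N$ is $c$-connected, and $A$ is simply connected.

**Lemma 3.** *Take a good cut, and let $r+2\le j\le\min(m,\,w-c-2)$. Every $x\in\pi_{j-1}(M)$ is the attaching class of a $j$-handle that can be moved to $M$, and the new cut is good. The same holds with $(M,r)$ and $(N,c)$ interchanged.*

*Proof.* For $0<i<m$, the Mayer–Vietoris sequence and the Künneth formula identify both $H_i(A)$ and $H_i(M\times N)$ with $H_i(M)\oplus H_i(N)$. By Whitehead's theorem, $A\to M\times N$ is $(m-1)$-connected. So $(x,0)$ lifts to $\pi_{j-1}(A)$. This gives a map $(D^j,S^{j-1})\to(N,A)$ whose boundary represents $x$ in $M$.

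We have $H_i(N,A)=H_i(X,M)=0$ for $i\le r+1$, so $(N,A)$ is $(r+1)$-connected. Adding the two upper bounds on $j$ gives $2j-w+1\le r+1$. Also $w-j\ge c+2\ge3$. The disc theorem, applied to $N\setminus\partial X$, now provides the handle.

The new $M$ is $r$-connected because $j\ge r+2$. The new $N$ is $c$-connected because $w-j\ge c+2$. The new $A$ is simply connected because both $j$ and $w-j$ are at least $3$. ∎

For a labelled cut, we can apply the lemma to the boundary of any $\xi\in\pi_j(K,M)$. Then $f$ extends over the handle so that its core represents $\xi$. We call this *killing* $\xi$. Elements of $\pi_j(Y,N)$ are killed in the same way.

**Proposition 4.** *Assume $(*_w)$. Let $Y$ be a $c$-connected space and let $e\colon\Sigma^\infty Y\to L$ be $(3c+2)$-connected. Suppose given a $Y$-labelled cut of $X$ such that either*

1. *$X=S^n$ and $e\langle f,g\rangle=1$; or*
2. *$X=S^n\times I$ and, for $i=0,1$, $e\langle f_i,g_i\rangle=1$ and $f_i$ is a homotopy equivalence.*

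*Then, after moving finitely many handles, the cut is good and $f\colon M\to K$ is a homotopy equivalence.*

*Proof.* Moving handles preserves the hypotheses.

**Step 0: make the cut good.** Take a handle decomposition of $N$ on $A$, with the handles ordered by index and disjoint from $\partial X$. Move those of index $\le r+1$ to $M$. The map $f$ extends because $K$ is $r$-connected. Next decompose the new $M$ on the new $A$, and move the handles of index $\le c+1$ to $N$. The map $g$ extends because $Y$ is $c$-connected.

Now $M$ is built on $A$ from handles of index $\ge c+2$, and $N$ from handles of index $\ge\min(r+2,\,w-c-1)=r+2$. So the inclusions of $M$, $N$ and $A$ in $X$ are respectively $(r+1)$-, $(c+1)$- and $2$-connected. Hence the cut is good.

Let $V_i$ be the kernel of $(eg)_*\colon\tilde H_i(N)\to H_i(L)$. At this and every later stage,
$$f_*\text{ and }(eg)_*\text{ are onto in homology, and}\quad V_i\cong H^{w-i}(K,M).\tag{4}$$
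In case 1 this follows from $egf^\vee=1$. That equation shows that $(eg)_*$ is onto, and that $f^*$ is injective with cokernel $V_i$ in degree $n-1-i$. Its dual shows that $f$ has a stable right inverse. In case 2, both $f|M_1$ and $eg|N_0$ are homology isomorphisms. This gives the surjectivity and, with (3),
$$V_i\cong H_i(N,N_0)\cong H^{n-i}(M,M_1)\cong H^{n+1-i}(K,M).$$

**Step 1: move handles to $N$.** Put $b=\min(m,\,w-r-2)$. We arrange that $V_i=0$ for $i<b$.

By $(*_w)$, $b\le 3c+2$. So in degrees $i<b$ the map $e_*$ is an isomorphism, and $g_*$ is onto with kernel $V_i$. Let $p<b$ be least with $V_p\ne0$. Then $p\ge c+1$, and $H_i(Y,N)=0$ for $i\le p$. The Hurewicz theorem gives a surjection
$$\pi_{p+1}(Y,N)\cong H_{p+1}(Y,N)\longrightarrow V_p .$$
Since $c+2\le p+1\le b$, Lemma 3 lets us kill a preimage of any $v\in V_p$. This replaces $V_p$ by $V_p/\langle v\rangle$ and leaves the lower groups unchanged. The groups are finitely generated, so finitely many such moves suffice.

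**Step 2: move handles to $M$.** Put $a=w-b=\max(w-m,\,r+2)$. Since $m+2\le w\le2m$, we have
$$a\le\min(m,\,w-c-2).$$
By (4) and Step 1, $H^j(K,M)=0$ for $j>a$. By universal coefficients,
$$H_j(K,M)=0\ \text{ for } j>a,\qquad H_a(K,M)\text{ is free}.\tag{5}$$
Also $H_j(K,M)=0$ for $j\le r+1$, because $M$ is $r$-connected and $f_*$ is onto.

Let $j$ be least with $H_j(K,M)\neq0$, so that $r+2\le j\le a$. Choose a generating set of $H_j(K,M)\cong\pi_j(K,M)$ of smallest size. Use Lemma 3 to kill one of its members $\xi$. The only groups that change appear in the exact sequence
$$0\to H_{j+1}(K,M)\to H_{j+1}(K,M')\to\mathbb Z\xrightarrow{\ \xi\ }H_j(K,M)\to H_j(K,M')\to0 .$$
So $H_j$ needs fewer generators, and $H_{j+1}$ gains at most a summand $\mathbb Z$. If $j=a$, then $\xi$ belongs to a basis, so $H_a$ stays free and $H_{a+1}$ stays zero.

Thus (5) persists, and the process ends with $H_*(K,M)=0$. Both spaces are simply connected, so $f$ is a homotopy equivalence. ∎

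## 4. Proof of Theorem 2

Fix $s\in\mathcal S$. It gives a decomposition $\Sigma^\infty Z\simeq L\vee T$, where $T$ is the fibre of $\varepsilon$. Let $q\colon\Sigma^\infty Z\to T$ be the projection. Define $Y$ by the fibre sequence
$$Y\xrightarrow{\ \iota\ }Z\longrightarrow\Omega^\infty T,$$
in which the second map is adjoint to $q$. Put $e=\varepsilon\iota\colon\Sigma^\infty Y\to L$.

**Lemma 5.** *The space $Y$ is $c$-connected, the map $e$ is $(3c+2)$-connected, and stably $\iota=se$.*

*Proof.* By Freudenthal's theorem, the counit of a $p$-connected spectrum is $(2p+2)$-connected. So $T$ is $(2c+1)$-connected, and $Y$ is $c$-connected.

The base of the fibration is $(2c+1)$-connected and its fibre is $c$-connected. By the Serre spectral sequence, $H_i(Z,Y)\to\tilde H_i(\Omega^\infty T)$ is therefore bijective for $i\le3c+2$ and onto for $i=3c+3$. The counit of $T$ is $(4c+4)$-connected. So the right vertical map in the following map of cofibre sequences is $(3c+3)$-connected:
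$$\begin{array}{ccccc}
\Sigma^\infty Y&\xrightarrow{\ \iota\ }&\Sigma^\infty Z&\longrightarrow&\Sigma^\infty(Z/Y)\\
\downarrow&&\|&&\downarrow\\
L&\xrightarrow{\ s\ }&\Sigma^\infty Z&\xrightarrow{\ q\ }&T.
\end{array}$$
The left vertical map $e'$ is thus $(3c+2)$-connected and satisfies $se'=\iota$. Applying $\varepsilon$ gives $e'=e$. ∎

Consider the composite
$$\pi_n(K*Y)\longrightarrow\pi_n^{\rm st}(\Sigma K\wedge Y)\xrightarrow{\ 1\wedge e\ }\pi_n(\Sigma K\wedge L)=[L,L].\tag{6}$$
It sends the class of a labelled cut to $e\langle f,g\rangle$. The join $K*Y$ is $m$-connected, so the first map is bijective when $n\le2m$, by Freudenthal's theorem. The second is induced by an $(r+3c+4)$-connected map of spectra. Hence **(6) is onto under $(*_n)$ and bijective under $(*_{n+1})$.**

**Surjectivity of $\sigma$.** Assume $(*_n)$. By (6) and (J), there is a $Y$-labelled cut of $S^n$ with $e\langle f,g\rangle=1$. By Proposition 4 we may assume that $f$ is a homotopy equivalence, with inverse $h$. Since $\varepsilon\iota gf^\vee=egf^\vee=1$, the class $u$ of the embedding $(M,h)$ is $\iota g$. Therefore
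$$\sigma(M,h)=\iota gf^\vee=segf^\vee=s .$$

**Injectivity of $\sigma$.** Assume $(*_{n+1})$, and suppose $\sigma(M_i,h_i)=s$ for $i=0,1$. Stably $u_i=s(f_i^\vee)^{-1}$, so $qu_i=0$. Hence $u_i$ lifts to $g_i\colon N_i\to Y$, and
$$e\langle f_i,g_i\rangle=\varepsilon u_if_i^\vee=1 .$$
By (6) and (J), these two labelled cuts are the ends of a labelled cut of $S^n\times I$. By Proposition 4 we may assume that its map $f\colon M\to K$ is a homotopy equivalence.

Since $f$ extends $f_0$ and $f_1$, both inclusions $M_i\subset M$ are homotopy equivalences. The maps $h_0$ and $h_1$ are homotopic in $M$, because both are inverse to $f$. So $M$ is a concordance. ∎

## 5. Proof of Theorem 1

We first identify the groups, as in [K1]. The spectrum $L$ is finite, with dual $\Sigma^{1-n}K$. The sphere $S^{n-1}\wedge S^{n-1}$, with the permutation action, is $S^{(n-1)\alpha+(n-1)}$. Therefore
$$F(L,D_2L)\simeq(\Sigma^{1-n}K\wedge L\wedge L)_{h\mathbb Z_2}\simeq F(K\wedge K,\,S^{(n-1)\alpha}\wedge K)_{h\mathbb Z_2},$$
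and so $G_i\cong[L,\Sigma^iD_2L]$.

The quadratic approximation gives homomorphisms
$$\kappa_*\colon[L,\Sigma^iT]\to G_i\qquad(i=0,1).$$
They are bijective under (1), because then $\dim L\le n-r-2\le3c+2$.

Now consider the cofibre sequence
$$T\to\Sigma^\infty Z\xrightarrow{\ \varepsilon\ }L\xrightarrow{\ \delta\ }\Sigma T .$$

**(A)** Put $\theta_K=\kappa_*\delta$. By naturality it depends only on the homotopy type of $K$. A splitting exists exactly when $\delta=0$. An embedding gives a splitting, and so forces $\theta_K=0$. Conversely, under (1), $\theta_K=0$ implies $\delta=0$. Then $\mathcal S\neq\emptyset$, and Theorem 2 gives an embedding.

**(B)** Let $s_0$ be the splitting of the base embedding. The cofibre sequence splits, so $s\mapsto s-s_0$ is a bijection $\mathcal S\to[L,T]$. Put
$$\phi_K(x)=\kappa_*\big(\sigma(x)-s_0\big).$$
By Theorem 2, this function is onto under (1) and bijective under (2). ∎

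**Remark on definitions.** We have followed the arXiv version of [K1]. The journal version requires $\partial M$ to be simply connected and concordances to be products. The proof covers this version too.

The embeddings we construct come from good cuts, so their boundaries are simply connected. In the concordances we construct, $A$ is simply connected, and Mayer–Vietoris and (3) give
$$H_*(A,\partial M_i)\cong H_*(M,M_i)\oplus H_*(N,N_i)=0 .$$
If both $\partial M_i$ are simply connected, $A$ is therefore an $h$-cobordism of dimension $n\ge6$. The $h$-cobordism theorem [RS], applied to $A$ and then to $M$, makes the concordance a product. All the homotopy equivalences are simple, since $\pi_1K=1$.

## References

[AK] S. T. Ahearn and N. J. Kuhn, *Product and other fine structure in polynomial resolutions of mapping spaces*, Algebr. Geom. Topol. 2 (2002), 591–647.

[B] W. Browder, *Embedding 1-connected manifolds*, Bull. Amer. Math. Soc. 72 (1966), 225–231.

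[CW] F. X. Connolly and B. Williams, *Embeddings up to homotopy type and geometric suspensions of manifolds*, Quart. J. Math. Oxford (2) 29 (1978), 385–401.

[H] J. F. P. Hudson, *Piecewise Linear Topology*, Benjamin, 1969.

[K1] J. R. Klein, *On embeddings in the sphere*, Proc. Amer. Math. Soc. 133 (2005), 2783–2793; arXiv:math/0310236.

[K2] J. R. Klein, *Moduli of suspension spectra*, Trans. Amer. Math. Soc. 357 (2005), 489–507; arXiv:math/0210258.

[L] J. Levine, *Unknotting spheres in codimension two*, Topology 4 (1965), 9–16.

[P] J. W. Peter, *On the stabilization of embedded thickenings*, arXiv:1204.2781.

[RS] C. P. Rourke and B. J. Sanderson, *Introduction to Piecewise-Linear Topology*, Springer, 1972.
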